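\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Algebraic Montgomery-Yang problem in higher dimensions]{Algebraic Montgomery-Yang Problem and Generic Linearity in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any pairwise relatively prime integers occur as the orders of the exceptional orbits of a smooth pseudo-free circle action on a homotopy $7$-sphere. We show that algebraic actions with Fano quotient are far more rigid, in every dimension. Consider such an action on a homology $(2d+1)$-sphere with at least $d+1$ exceptional orbits. If the ratios of the $d+1$ largest orders are bounded, then so is the number of exceptional orbits. If these orders also satisfy no linear relation with small coefficients, then the action is linear. Hence the analogue of the Montgomery-Yang bound, $d+1$ exceptional orbits, holds in the Fano case for almost all choices of orders. The main ingredient is a bound for the degrees of the generators of a section ring that is linear in the sum of the local indices, rather than in their product.
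\end{abstract}
\maketitle

\section{Introduction}

A smooth circle action on a $(2d+1)$-manifold is called \emph{pseudo-free} if it is free outside finitely many exceptional orbits, whose isotropy groups are finite. The linear action on $S^{2d+1}$ with pairwise relatively prime weights $p_1,\dots,p_{d+1}>1$ is pseudo-free with $d+1$ exceptional orbits, and its quotient is the weighted projective space $\mathbb{CP}(p_1,\dots,p_{d+1})$. The Montgomery-Yang problem asks whether a nonlinear action on $S^5$ can have more exceptional orbits than a linear one. Koll\'ar \cite[Conjecture 30]{Kol08} proposed an algebraic version: a rational homology $\mathbb{CP}^2$ with quotient singularities and simply-connected smooth locus has at most three singular points. The following is known.
\begin{itemize}
\item Hwang and Keum proved Koll\'ar's conjecture for surfaces with a non-cyclic singularity, for non-rational surfaces, and for surfaces with ample anticanonical divisor \cite{HK11,HK13,HK14}.
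\item Jo, Park and Park brought in obstructions from smooth $4$-manifolds \cite{JPP24}, and then proved the conjecture in full \cite{JPP26}.
\item In the smooth category there is no such bound in higher dimensions. Montgomery and Yang \cite{MY72} realized arbitrary pairwise relatively prime orders on homotopy $7$-spheres, and Petrie \cite{Pet75} extended their construction to higher dimensions.
\end{itemize}

This leaves the algebraic actions in higher dimensions. Here one cannot copy Koll\'ar's formulation, since a rational homology $\mathbb{CP}^3$ with simply-connected smooth locus can have any number of isolated quotient singularities (Example \ref{ex:rational}). We therefore keep the hypothesis of the original problem, that the circle acts on a sphere.

Let $X$ be a normal projective complex variety of dimension $d\geq2$ whose singularities are isolated cyclic quotient singularities $x_1,\dots,x_n$, of orders $p_1,\dots,p_n$. Let $H$ be an ample Weil divisor that generates the local class group at each $x_i$, and put
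\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k=H^0(X,\mathcal O_X(kH)).
\]
The cone $\operatorname{Spec}R$ is smooth away from its vertex. Its link $L$ carries a pseudo-free circle action with quotient $X$, and the orbit over $x_i$ has isotropy group $\mathbb Z_{p_i}$; see \cite{Kol04}.

\begin{definition}
The pair $(X,H)$ is a \emph{homology weighted projective space} if $L$ is an integral homology sphere. It is \emph{Fano} if $-K_X$ is ample. It is \emph{linear} if $R$ is a polynomial ring, in which case the action on $L$ is a linear action on $S^{2d+1}$.
\end{definition}

For $d=2$, these are the rational homology projective planes with cyclic singularities whose smooth locus has trivial first homology \cite[Theorem 8]{Kol08}. In the language of \cite{BG08}, the Fano ones correspond to positive Sasakian structures on homology spheres with pseudo-free Reeb flow, which include the Sasaki-Einstein ones. The orders are pairwise relatively prime (Lemma \ref{lem:volume}), and we arrange them so that $p_1>\dots>p_n$.

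\begin{problem}\label{prob}
How many singular points can a homology weighted projective space of dimension $d$ have, and which orders can occur?
\end{problem}

The tools used for surfaces, Donaldson's theorem and the inequality $e_{\mathrm{orb}}\geq0$, are not available when $d\geq3$. Our main result treats the Fano case of Problem \ref{prob} for generic orders, in all dimensions at once.

\begin{theorem}\label{thm:main}
For all integers $d\geq2$ and $\lambda\geq1$, there is a constant $B=B(d,\lambda)$ with the following property. Let $(X,H)$ be a Fano homology weighted projective space of dimension $d$ with $n\geq d+1$ singular points, and suppose that $p_1\leq\lambda p_{d+1}$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item We have $n\leq B$ and $p_{d+2}\cdots p_n\leq B$.
\item Suppose also that $b_1p_1+\dots+b_{d+1}p_{d+1}\neq0$ for every nonzero integer vector $(b_i)$ with $\max|b_i|\leq B$. Then $(X,H)$ is linear. In particular, $n=d+1$ and $X\cong\mathbb{CP}(p_1,\dots,p_{d+1})$.
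\end{enumerate}
\end{theorem}

With no assumption on the orders, we have the following inequality. Throughout the paper we write
\[
P=p_1\cdots p_n,\qquad N=d+1+\sum_{i=1}^n(p_i-1),\qquad c_d=(2d+3)d^d.
\]

\begin{theorem}\label{thm:ineq}
For every Fano homology weighted projective space of dimension $d$, the ring $R$ is generated in degrees at most $c_dN$, and
\[
P\leq(c_dN)^{d+1}.
\]
\end{theorem}

Weighted projective spaces with weights of similar size show that the exponent $d+1$ is optimal. Pairwise relatively prime $n$-tuples have positive density among all $n$-tuples, and for $d=3$ they all occur smoothly. The next corollary says that almost none of them occur in the Fano case, except through linear actions.

\begin{corollary}\label{cor:density}
Fix $d\geq2$, and consider Fano homology weighted projective spaces of dimension $d$ all of whose orders are at most $t$.
\begin{enumerate}[label=\normalfont(\arabic*)]
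\item The number of singular points is $O(\log t/\log\log t)$.
\item For each $n\geq d+2$, only $O(t^{d+1}(\log t)^{n-1})$ tuples $(p_1,\dots,p_n)$ occur.
\item Only $o(t^{d+1})$ tuples $(p_1,\dots,p_{d+1})$ occur for nonlinear pairs with $d+1$ singular points.
\end{enumerate}
\end{corollary}

Exceptions do exist. In Section \ref{sec:examples} we exhibit Fano examples with $d+2$ singular points for every odd $d\geq3$. We also show, for every even $d$, that the hypothesis on linear relations cannot be removed from Theorem \ref{thm:main}.

These results fall short of a full solution of Problem \ref{prob} in two respects. We do not obtain a bound for $n$ depending on $d$ alone when the orders are very unbalanced. When $K_X$ is ample, our method applies only if $K_X$ is numerically at most a bounded multiple of $p_1H$ (Theorem \ref{thm:general}).

\begin{remark}
The proof starts from Koll\'ar's method for effective base point freeness \cite{Kol93}, and the inductive scheme of Section \ref{subsec:base} is his. Applied to the Cartier divisor $PH$, his theorem gives sections whose degrees are multiples of $P$, and this says nothing about the $p_i$. The new point is to use all multiples of $H$ together. Because the singularities are isolated, the relevant Euler characteristics satisfy a linear recurrence of order only $N$. The resulting degree bound is then played against the identity $H^d=1/P$, which is forced by the topology of $L$.
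\end{remark}

\section{Preliminary}

Let $X$, $H$, $R$ and $L$ be as in the Introduction. We assume that $L$ is a homology sphere only where this is stated. Note that $X$ is $\mathbb Q$-factorial and klt. An element $f\in R_k$ \emph{vanishes} at a point if that point lies in the support of the corresponding effective divisor in $|kH|$. If $f$ does not vanish at $x_i$, then $kH$ is Cartier at $x_i$, so $p_i$ divides $k$.

\subsection{Conditions from topology}

\begin{lemma}\label{lem:volume}
Let $(X,H)$ be a homology weighted projective space. Then $H^*(X;\mathbb Q)\cong H^*(\mathbb{CP}^d;\mathbb Q)$, the $p_i$ are pairwise relatively prime, and $H^d=1/P$.
\end{lemma}

\begin{proof}
Let $h\in H^2_{S^1}(L;\mathbb Z)$ be the Euler class. Under $H^*_{S^1}(L;\mathbb Q)\cong H^*(X;\mathbb Q)$ it corresponds to $\pm H$. By the Gysin sequence, $H^*_{S^1}(L;\mathbb Z)$ agrees with $\mathbb Z[h]$ in degrees at most $2d$, which gives the first assertion.

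Integration along the fiber sends a generator of $H^{2d+1}(L;\mathbb Z)$ to $mh^d$ for some integer $m$, and $H^{2d+2}_{S^1}(L;\mathbb Z)\cong\mathbb Z/m$. Since the general orbit is free, $mh^d$ integrates to $\pm1$ over $X$. Thus $H^d=1/|m|$.

Let $\Sigma$ be the union of the exceptional orbits. The group $H^k_{S^1}(L,\Sigma;\mathbb Z)\cong H^k(X,\operatorname{Sing}X;\mathbb Z)$ vanishes for $k>2d$. Hence
\[
\mathbb Z/m\cong H^{2d+2}_{S^1}(\Sigma;\mathbb Z)\cong\bigoplus_{i=1}^n\mathbb Z/p_i .
\]
So the $p_i$ are pairwise relatively prime and $|m|=P$.
\end{proof}

\subsection{Conditions from algebraic geometry}
We use two forms of the Kawamata-Viehweg vanishing theorem and two classical facts about degrees.

\begin{theorem}[{\cite[Theorems 1-2-3 and 1-2-5]{KMM87}}]\label{thm:KV}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Let $Y$ be smooth and projective, and let $D$ be a $\mathbb Q$-divisor whose fractional part has simple normal crossing support. If $D-K_Y$ is ample, then $H^q(Y,\lceil D\rceil)=0$ for $q>0$.
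\item Let $X$ be projective and klt, and let $D$ be a $\mathbb Q$-Cartier Weil divisor. If $D-K_X$ is ample, then $H^q(X,\mathcal O_X(D))=0$ for $q>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:degree}
Let $C\subset\mathbb C^e$ be an irreducible closed subvariety whose projective closure has degree $\Delta$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item \textup{\cite[Corollary 18.12]{Har92}} If $C$ lies in no affine hyperplane, then $e-\dim C\leq\Delta-1$.
\item \textup{\cite[Proposition 3]{Hei83}} The set $C$ is the common zero locus of polynomials of degree at most $\Delta$.
\end{enumerate}
\end{theorem}

\subsection{A recurrence for Euler characteristics}
The next lemma is where we use that the singularities are isolated.

\begin{lemma}\label{lem:recurrence}
Let $\pi\colon Y\to X$ be a projective resolution, $F\subset Y$ a smooth closed subvariety, and $\Gamma$ a $\mathbb Q$-divisor on $Y$. For $k\in\mathbb Z$, put
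\[
g(k)=\chi\big(F,\mathcal O_Y(\lceil k\pi^*H+\Gamma\rceil)|_F\big).
\]
If $g$ vanishes at $N$ consecutive integers, then it vanishes identically.
\end{lemma}

\begin{proof}
The divisor $H$ is Cartier away from the $x_i$, and $p_iH$ is Cartier at $x_i$. Hence
\[
\lceil k\pi^*H+\Gamma\rceil=k\pi^*H+\lceil\Gamma\rceil+\sum_{i=1}^nE_i(k),
\]
where $E_i(k)$ is a $\mathbb Q$-divisor supported in $\pi^{-1}(x_i)$ that depends only on $k$ modulo $p_i$. In $H^*(Y;\mathbb Q)$ we have $\pi^*H\cdot E_i(k)=0$, and $E_i(k)\cdot E_j(k)=0$ for $i\neq j$. The Chern character of the line bundle is therefore
\[
e^{\lceil\Gamma\rceil}\Big(e^{k\pi^*H}+\sum_{i=1}^n\big(e^{E_i(k)}-1\big)\Big).
\]
By the Hirzebruch-Riemann-Roch theorem, $g$ is the sum of a polynomial of degree at most $d$ and of functions with periods $p_1,\dots,p_n$. If $S$ denotes the shift operator, then $g$ is annihilated by
\[
(S-1)^{d+1}\prod_{i=1}^n\big(1+S+\dots+S^{p_i-1}\big).
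\]
This polynomial is monic of degree $N$ with constant term $\pm1$. So $N$ consecutive values determine $g$ on all of $\mathbb Z$.
\end{proof}

\section{Main Results}

In Sections \ref{subsec:base} and \ref{subsec:gen} we fix an integer $a\geq0$ such that $aH-K_X$ is nef. In the Fano case we can take $a=0$.

\subsection{Removing base points}\label{subsec:base}

\begin{proposition}\label{prop:step}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item We have $R_k\neq0$ for some $k$ with $1\leq k\leq a+N$.
\item Let $t$ be a positive integer, and let $f_1,\dots,f_s$, $s\geq1$, be nonzero homogeneous elements of $R$ with degrees $1\leq w_j\leq t$. Let $W$ be an irreducible component of their common zero locus $Z\subset X$. Then there is $f\in R_k$, with $1\leq k\leq a+dt+N$, that does not vanish identically on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (2) first.

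\emph{Step 1: choice of a divisor over $W$.}
Let $M$ be a common multiple of the $w_j$ and the $p_i$. The sections $f_j^{M/w_j}$ span a linear system in the Cartier class $MH$, and its base ideal $\mathfrak b$ has zero set $Z$. Take a projective log resolution $\pi\colon Y\to X$ of $X$ and $\mathfrak b$. Let $\sum F_l$ be a simple normal crossing divisor containing the exceptional divisors and the zero set of $\mathfrak b\mathcal O_Y$, and write
\[
K_Y=\pi^*K_X+\sum(A_l-1)F_l,\qquad \mathfrak b\mathcal O_Y=\mathcal O_Y\Big(-M\sum r_lF_l\Big).
\]
Here $A_l>0$ and $r_l\geq0$, and $\pi^*H-\sum r_lF_l$ is nef. Let $\mathcal I$ be the set of indices $l$ with $\pi(F_l)\supset W$. If $l\in\mathcal I$ and $r_l>0$, then $\pi(F_l)\subset Z$, so $\pi(F_l)=W$.

Let $z$ be a general point of $W$. Near $z$, the variety $X$ is the quotient of a smooth germ by a finite group, possibly trivial, that acts freely away from the origin. Each $f_j$ lifts to a function vanishing at the origin, so the pullback of $\mathfrak b$ has order at least $M/t$ there. Its log canonical threshold is thus at most $dt/M$. The threshold is unchanged by this covering \cite[Proposition 5.20]{KM98}, so
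\begin{equation}\label{eq:lct}
\min\{A_l/r_l: l\in\mathcal I,\ r_l>0\}\leq dt.
\end{equation}

Since $X$ is $\mathbb Q$-factorial, the negative of some effective exceptional divisor is $\pi$-ample. Ampleness is an open condition, so we can choose rational numbers $0<\epsilon_l<A_l$ such that $\pi^*H-\sum\epsilon_lF_l$ is ample and the numbers $(A_l-\epsilon_l)/r_l$ with $r_l>0$ are distinct. Let $c$ be the smallest of these numbers with $l\in\mathcal I$, and let $F$ be the corresponding divisor. Then $\pi(F)=W$, and $0<c\leq dt$ by \eqref{eq:lct}. Put
\[
\Gamma=\sum(A_l-1-cr_l-\epsilon_l)F_l,\qquad D_k=k\pi^*H+\Gamma,\qquad L_k=\lceil D_k\rceil+F.
\]
The coefficient of $F$ in $\Gamma$ is $-1$, and every other $F_l$ with $l\in\mathcal I$ has coefficient greater than $-1$.

\emph{Step 2: lifting sections from $F$.}
We have
\[
D_k-K_Y=\pi^*(aH-K_X)+c\Big(\pi^*H-\sum r_lF_l\Big)+\Big(\pi^*H-\sum\epsilon_lF_l\Big)+(k-a-c-1)\pi^*H,
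\]
which is ample for $k>a+dt$. For such $k$, Theorem \ref{thm:KV} (1) gives $H^1(Y,\lceil D_k\rceil)=0$. Hence every section of $L_k|_F$ lifts to a section of $L_k$.

Suppose also that $kH$ is Cartier at the general point of $W$, and that $L_k|_F$ has a nonzero section. A lift is given by a rational function $\varphi$ such that $\operatorname{div}\varphi+L_k$ is effective and does not contain $F$. The non-exceptional components of $\Gamma+F$ have nonpositive coefficients, so $\pi_*L_k\leq kH$. Thus $\varphi$ defines an element $f\in R_k$. The coefficient of $F$ in $L_k$ equals its coefficient in $k\pi^*H$, so $\pi^*(\operatorname{div}\varphi+kH)$ does not contain $F$. This means that $f$ does not vanish identically on $W$.

It remains to find such a $k$ with $a+dt<k\leq a+dt+N$.

\emph{Step 3: nonvanishing on $F$.}
The divisor $\Theta=\lceil\Gamma+F\rceil$ does not contain $F$, and it is effective over a neighborhood of the general point of $W$. Therefore $(\pi|_F)_*\mathcal O_F(\Theta)\neq0$.

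If $W$ is a singular point $x_i$, take for $k$ a multiple of $p_i$ in the required range. This is possible because $p_i\leq N$. Then $L_k|_F\cong\mathcal O_F(\Theta)$ has a nonzero section, and we are done.

Otherwise, $H$ is Cartier at the general point of $W$, and $F$ has an integer coefficient in $D_k$ for all $k$. By adjunction,
\[
L_k|_F\sim K_F+\lceil(D_k-K_Y)|_F\rceil ,
\]
where the fractional part has simple normal crossing support. Put $g(k)=\chi(F,L_k|_F)$. Theorem \ref{thm:KV} (1) shows that $g(k)=h^0(F,L_k|_F)$ for $k>a+dt$. If $k$ is a large multiple of $P$, then $L_k=k\pi^*H+\Theta$, and
\[
g(k)=h^0\big(W,(\pi|_F)_*\mathcal O_F(\Theta)\otimes\mathcal O_X(kH)\big)>0
\]
since $H$ is ample. By Lemma \ref{lem:recurrence}, applied with $\Gamma+F$, we have $g(k)\neq0$ for some $k$ with $a+dt<k\leq a+dt+N$. This proves (2).

For (1), take a log resolution of $X$ with exceptional divisors $F_l$. Choose the $\epsilon_l$ as above and put $\Gamma=\sum(A_l-1-\epsilon_l)F_l$. Then $k\pi^*H+\Gamma-K_Y$ is ample for $k>a$, so
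\[
\chi(Y,\lceil k\pi^*H+\Gamma\rceil)=h^0(Y,\lceil k\pi^*H+\Gamma\rceil)\leq\dim R_k .
\]
This number is positive for large multiples $k$ of $P$, because $\lceil\Gamma\rceil$ is effective. Lemma \ref{lem:recurrence} with $F=Y$ completes the proof.
\end{proof}

\subsection{Generators of the section ring}\label{subsec:gen}

\begin{theorem}\label{thm:gen}
The ring $R$ is generated in degrees at most $T=c_d(a+N)$. If $\operatorname{Spec}R\subset\mathbb C^e$ is the embedding given by a minimal set of homogeneous generators, then the degree $\Delta$ of its projective closure satisfies
\[
1\leq\Delta\leq T^{d+1}H^d\qquad\text{and}\qquad e\leq\Delta+d .
\]
\end{theorem}

\begin{proof}
Put $t_1=a+N$ and $t_{j+1}=a+N+dt_j$. Let $Z_j$ be the common zero locus of all homogeneous elements of positive degree at most $t_j$. Proposition \ref{prop:step} and induction give $\dim Z_j\leq d-j$. Hence there are homogeneous elements $f_1,\dots,f_s$ without common zeros whose degrees $w_j$ are positive and at most
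\[
t_{d+1}=(1+d+\dots+d^d)(a+N)\leq2d^d(a+N).
\]

Fix $k>a+(d+1)t_{d+1}$ and consider the Koszul complex of the $f_j$,
\[
\cdots\to\mathcal K_2\to\mathcal K_1\to\mathcal K_0\to0,\qquad
\mathcal K_q=\bigoplus_{|J|=q}\mathcal O_X\Big(\big(k-\textstyle\sum_{j\in J}w_j\big)H\Big).
\]
Near any point of $X$, singular or not, some $f_j$ does not vanish. Multiplication by this $f_j$ is then a local isomorphism $\mathcal O_X(mH)\to\mathcal O_X((m+w_j)H)$ for every $m$, so the complex is exact. By Theorem \ref{thm:KV} (2), we have $H^q(X,\mathcal K_{q+1})=0$ for $1\leq q\leq d$, and the same holds for $q>d$ by dimension. It follows that $H^0(\mathcal K_1)\to H^0(\mathcal K_0)$ is surjective, that is, $R_k=\sum_jf_jR_{k-w_j}$. Since $a+(d+1)t_{d+1}\leq T$, the first assertion follows.

The polynomials of degree at most $m$ in the minimal generators span a subspace of $R$ of dimension $\Delta m^{d+1}/(d+1)!+O(m^d)$. This subspace lies in $\bigoplus_{k\leq mT}R_k$, and by asymptotic Riemann-Roch
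\begin{equation}\label{eq:growth}
\sum_{k\leq u}\dim R_k=H^d\,\frac{u^{d+1}}{(d+1)!}+O(u^d).
\end{equation}
Thus $\Delta\leq T^{d+1}H^d$. The minimal generators together with $1$ are linearly independent, so $e\leq\Delta+d$ by Theorem \ref{thm:degree} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Apply Theorem \ref{thm:gen} with $a=0$, and use $H^d=1/P$ from Lemma \ref{lem:volume}.
\end{proof}

\subsection{Linearity}
Theorem \ref{thm:gen} bounds the degree of the cone. We will see that a cone of bounded degree can carry a grading with generic weights only if it is toric. We first identify the toric examples.

\begin{lemma}\label{lem:toric}
Let $(X,H)$ be a homology weighted projective space. Suppose that a torus $\mathbb T$ of dimension $d+1$ acts faithfully on $\operatorname{Spec}R$, and that it contains the one-parameter subgroup defining the grading. Then $(X,H)$ is linear.
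\end{lemma}

\begin{proof}
The normal affine variety $\operatorname{Spec}R$ is toric. So $R=\mathbb C[\sigma\cap\mathbf M]$, where $\mathbf M$ is the character lattice of $\mathbb T$ and $\sigma$ is a pointed cone. The extremal rays of $\sigma$ correspond to the torus fixed points of $X$. Their number is the Euler characteristic of $X$, which is $d+1$ by Lemma \ref{lem:volume}. Hence $\sigma$ is simplicial.

Let $u_1,\dots,u_{d+1}$ be the primitive generators of the rays, and let $q_j$ be the degree of $u_j$. The orbit in $L$ over the $j$-th fixed point has isotropy group $\mathbb Z_{q_j}$. The singular points of $X$ are isolated, so they are all fixed by the torus. Therefore $q_1\cdots q_{d+1}=P$.

Let $I$ be the index of $\sum\mathbb Zu_j$ in $\mathbf M$. Counting lattice points in $\sigma$ and comparing with \eqref{eq:growth} gives $H^d=I/(q_1\cdots q_{d+1})=I/P$. So $I=1$ by Lemma \ref{lem:volume}, and $R$ is the polynomial ring on the monomials $u_j$.
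\end{proof}

The following statement contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
The conclusions of Theorem \ref{thm:main} hold with the Fano hypothesis replaced by the assumption that $\lambda p_1H-K_X$ is nef.
\end{theorem}

\begin{proof}
Take $a=\lambda p_1$. Since $n\geq d+1$, we have $N\leq2np_1$, and hence
\[
T=c_d(a+N)\leq3c_d\lambda np_1\leq\theta p_{d+1},\qquad\text{where }\theta=3c_d\lambda^2n .
\]
Theorem \ref{thm:gen} and Lemma \ref{lem:volume} give
\begin{equation}\label{eq:key}
1\leq\Delta\leq\frac{T^{d+1}}{P}\leq\frac{\theta^{d+1}}{p_{d+2}\cdots p_n}.
\end{equation}
In particular $2^{n-d-1}\leq(3c_d\lambda^2n)^{d+1}$. So $n$ is bounded, by which we mean, here and below, bounded in terms of $d$ and $\lambda$. It follows that $\theta$, $p_{d+2}\cdots p_n$, $\Delta$ and $e$ are bounded. This proves (1).

For (2), let $g_1,\dots,g_e$ be the minimal generators, let $w=(w_1,\dots,w_e)$ be the vector of their degrees, and write $C=\operatorname{Spec}R\subset\mathbb C^e$. By Theorem \ref{thm:degree} (2), $C$ is cut out by polynomials of degree at most $\Delta$. The ideal of $C$ is graded by $w$, so we may take these polynomials to be weighted homogeneous. Let $\Lambda\subset\mathbb Z^e$ be the subgroup generated by the differences $\alpha-\beta$, where
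\[
\alpha,\beta\in\mathbb Z^e_{\geq0},\qquad|\alpha|,|\beta|\leq\Delta,\qquad w\cdot\alpha=w\cdot\beta .
\]
Let $\mathbb T\subset(\mathbb C^*)^e$ be the identity component of the common kernel of the characters in $\Lambda$. It contains the one-parameter subgroup with weights $w$. It rescales each of the chosen equations, so it preserves $C$. No coordinate vanishes identically on $C$, so the action is faithful with a free orbit, and $\dim\mathbb T\leq d+1$. If equality holds, then Lemma \ref{lem:toric} finishes the proof.

Suppose that $\dim\mathbb T\leq d$. For each $i\leq d+1$, choose a generator $g_{j(i)}$ that does not vanish at $x_i$. Then
\[
w_{j(i)}=m_ip_i\qquad\text{with}\qquad1\leq m_i\leq T/p_i\leq\theta .
\]
Let $\mathbf e_1,\dots,\mathbf e_e$ be the standard basis of $\mathbb Z^e$. The space $\mathbb Q^e/(\Lambda\otimes\mathbb Q)$ has dimension $\dim\mathbb T\leq d$. So there is a nonzero integer vector $(b'_i)$ with
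\[
\sum_{i=1}^{d+1}b'_i\,\mathbf e_{j(i)}\in\Lambda\otimes\mathbb Q .
\]
Since $e$ and $\Delta$ are bounded, the data $(e,\Lambda,j(1),\dots,j(d+1))$ range over a finite set that depends only on $d$ and $\lambda$. Fixing one vector $(b'_i)$ for each element of this set, we may assume that the $b'_i$ are bounded. Pairing with $w$, which annihilates $\Lambda$, yields
\[
\sum_{i=1}^{d+1}(b'_im_i)\,p_i=0 .
\]
This is a nontrivial relation with bounded coefficients. For $B$ large enough, it contradicts the hypothesis of (2).
\end{proof}

\subsection{Counting the orders}

\begin{proof}[Proof of Corollary \ref{cor:density}]
(1) The $p_i$ are distinct integers between $2$ and $t$, so $n\leq t$ and $P\geq n!$. Theorem \ref{thm:ineq} gives $n!\leq(c_d(d+1+t^2))^{d+1}$. Hence $n\log n=O(\log t)$.

(2) For fixed $n$, Theorem \ref{thm:ineq} gives $P=O(t^{d+1})$. The number of $n$-tuples of positive integers with product at most $u$ is at most $u(1+\log u)^{n-1}$.

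(3) Fix $\lambda$. At most $t^{d+1}/\lambda$ tuples have $p_{d+1}<t/\lambda$. Every other tuple has $p_1\leq\lambda p_{d+1}$. By Theorem \ref{thm:main}, those that occur for nonlinear pairs lie on finitely many hyperplanes depending only on $d$ and $\lambda$, so there are $O_\lambda(t^d)$ of them. Letting $t\to\infty$ and then $\lambda\to\infty$ proves the claim.
\end{proof}

\section{Some exceptional families}\label{sec:examples}

We finish with elementary examples of Brieskorn type that show the role of the hypotheses. Fix $m\geq1$. Let $s>2^m+1$ be an odd integer that is divisible by every odd prime factor of the numbers $2^j\pm2^l$, $1\leq l<j\leq m$. Then the $2m$ integers $s\pm2^j$, $1\leq j\leq m$, are greater than $1$, pairwise relatively prime, and prime to $2s$.

Let $g$ be a weighted homogeneous polynomial of degree $2s$ with an isolated critical point, all of whose weights divide $2s$. Give $u_j$ and $v_j$ the weights $s+2^j$ and $s-2^j$, and let $R$ be the coordinate ring of the hypersurface
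\[
g+u_1v_1+\dots+u_mv_m=0 .
\]
The $u_j$-axes and the $v_j$-axes give $2m$ exceptional orbits in the link, and any other exceptional orbit lies in $\{u=v=0\}$. The sum of all the weights exceeds $2s$, so the quotient $X$ is Fano in each of the examples below.

Adding the terms $u_jv_j$ does not change the characteristic polynomial $\delta$ of the monodromy of $g$. The link is simply-connected. It is an integral homology sphere if $\delta(1)=\pm1$, and a rational homology sphere if $\delta(1)\neq0$ \cite[Sections 5, 8 and 9]{Mil68}.

\begin{example}
Let $s=bc$ with $b,c>1$ relatively prime, and let $g=x^2+y^b+z^c$. Then $\delta(1)=\pm1$, and the circle has three exceptional orbits in $\{u=v=0\}$, of orders $2$, $b$ and $c$. We obtain a Fano homology weighted projective space of dimension $d=2m+1$ with $d+2$ singular points. For instance, $m=1$ and $s=15$ give an action on a homotopy $7$-sphere with orders $(17,13,5,3,2)$. So the bound $n\leq d+1$ can hold only generically.
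\end{example}

\begin{example}
Let $s=3k$ with $k>1$, and let $g=x^2+y^3$, with weights $3k$ and $2k$. Then $\delta(1)=1$, and there is one exceptional orbit in $\{u=v=0\}$, of order $k$. We obtain a Fano homology weighted projective space of dimension $d=2m$ with the $d+1$ orders $3k\pm2^j$ and $k$. It is not linear, since $\operatorname{Spec}R$ is singular. For large $k$ we have $p_1\leq4p_{d+1}$, but the orders satisfy the relation
\[
(3k+2)+(3k-2)-6\cdot k=0 .
\]
So the hypothesis of Theorem \ref{thm:main} (2) cannot be omitted.
\end{example}

\begin{example}\label{ex:rational}
Let $m=1$ and $g=x^s+y^s+z^2$, with weights $2$, $2$ and $s$. The eigenvalues of the monodromy have the form $-\zeta$ with $\zeta^s=1$. Since $s$ is odd, $\delta(1)\neq0$. Hence $X$ is a Fano rational homology $\mathbb{CP}^3$ with simply-connected smooth locus. It has $s+2$ isolated cyclic singularities, namely $s$ points of order $2$ and two points of orders $s\pm2$. Thus the bound in Corollary \ref{cor:density} (1) fails if $L$ is only assumed to be a simply-connected rational homology sphere.
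\end{example}

We know no homology weighted projective space of dimension $d$ with more than $d+2$ singular points.

\end{document}
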